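\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Totally disconnected subsets of attracting surfaces]{On totally disconnected subsets of attracting surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a closed surface $S\subseteq\R^3$ be an attractor for a homeomorphism. S\'anchez-Gabites proved that if $S$ bounds a $3$--manifold and is locally flat outside a compact, totally disconnected set $T\subseteq S$, then an ambient homeomorphism carries $T$ into a straight line. We give a short proof based on an Euler characteristic count and the sphere theorem. It needs neither the $3$--manifold nor local flatness, so the conclusion holds for every compact, totally disconnected subset of $S$.
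\end{abstract}

\maketitle

\section*{Introduction}

The realizability problem asks which compact subsets of Euclidean space are attractors of dynamical systems. For closed surfaces in $\R^3$ the answer depends on the embedding. Every locally flat surface is an attractor for a homeomorphism \cite[Proposition 1]{wild}, but Alexander's horned sphere is not \cite{arcs}, and there are further nonattracting surfaces built on Antoine's necklace \cite{ortega}.

In \cite{wild} S\'anchez-Gabites found a general obstruction behind the latter examples: if the wild set of an attracting surface that bounds a $3$--manifold is totally disconnected, then it can be moved into a line. His proof goes through an invariant $r(K)$ of compact sets. It imports the finiteness, invariance, nullity and subadditivity properties of $r$ from \cite{arcs}, shows that $r$ is $0$ or $\infty$ on totally disconnected sets, and compares $r$ of such a set with $r$ of the $3$--manifold by means of a sequence of tame decompositions. These are built with Brown's collaring and Sch\"onflies theorems. The abstract of the longer journal version \cite{journal} describes the same route through $r$.

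The proof given here uses no invariant, no collars and no decompositions. An attracting surface $S$ is approximated from both sides by surfaces of bounded genus, and we project these onto $S$. Given many disjoint small disks in $S$, an Euler characteristic count shows that one of them has a singular disk lying over it on each side. The two singular disks form a singular sphere, which the sphere theorem replaces by an embedded one. Thus all but finitely many points of a compact, totally disconnected set $T\subseteq S$ are enclosed by small spheres that miss $T$, and this is enough to move $T$ into a line.

Several ideas come from earlier work. From \cite{arcs,wild} we take the use of the iterates of one neighbourhood to bound the topology near an attractor, and from \cite[Section 4]{wild} the plan of reducing to finitely many bad points. The criterion that disposes of those points is due to Bing \cite{bing}; we include a proof. That a bound on the genus of approximating surfaces confines some kinds of wildness to finitely many points is a classical theme: see Burgess \cite{burgess} and McMillan \cite{mcmillan} for spheres, and Taylor and Rosen \cite{taylor} for general surfaces.

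\section{Statement of results}\label{sec:statement}

The definitions are those of \cite{wild}. A compact set $K$ is an \emph{attractor} for a homeomorphism $f$ of $\R^3$ if $f(K)=K$ and $K$ has a neighbourhood $G$ with this property: for each compact $P\subseteq G$, any given neighbourhood of $K$ contains $f^k(P)$ for all large $k$. \emph{Closed surfaces} are compact $2$--manifolds without boundary, and their embeddings in $\R^3$ are merely topological. A compact, totally disconnected set is \emph{rectifiable} if some homeomorphism of $\R^3$ carries it into a straight line.

\begin{theorem}\label{teo:main}
If a closed surface $S\subseteq\R^3$ is an attractor for a homeomorphism of $\R^3$, then every compact, totally disconnected set $T\subseteq S$ is rectifiable.
\end{theorem}

The main theorem of \cite{wild} is a special case of the contrapositive:

\begin{corollary}[{\cite[Theorem 2]{wild}}]
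Suppose that a closed, connected surface $S\subseteq\R^3$ bounds a $3$--manifold and is locally flat outside a compact, totally disconnected set $T\subseteq S$ which is not rectifiable. Then no homeomorphism of $\R^3$ has $S$ as an attractor.
\end{corollary}

\begin{remark}
(1) Theorem \ref{teo:main} does not assume that $S$ is connected. Applied to the set of wild points of $S$, when that set is totally disconnected, it also gives \cite[Theorem 2$'$]{wild}.

(2) The question whether $S$ really needs to bound a $3$--manifold is raised in \cite{wild}. Theorem \ref{teo:main} shows that it does not. We have not compared the exact hypotheses of the journal version \cite{journal}, and we claim no priority on this point.
\end{remark}

Section \ref{sec:recall} states the classical facts we use, and Section \ref{sec:cantor} proves Bing's criterion. The new argument is in Section \ref{sec:top}. Dynamics appears only in Section \ref{sec:proof}.

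\section{Winding numbers and three classical theorems}\label{sec:recall}

For an integral $2$--cycle $Z$ in $\R^3-\{x\}$, the \emph{winding number} $w(Z,x)$ is the class of $Z$ in $H_2(\R^3-\{x\})=\mathbb Z$. It is additive in $Z$. It does not change under homotopies of $Z$ that avoid $x$, or when $x$ moves along a path that avoids $Z$. It vanishes if $Z$ lies in a convex set not containing $x$. The oriented boundary of a compact $3$--manifold in $\R^3$ has winding number $1$ about each interior point.

Let $S\subseteq\R^3$ be a closed, connected surface. By Alexander duality $S$ is orientable, and $\R^3-S$ has a bounded component $U_-$ and an unbounded component $U_+$, each with frontier $S$. We orient $S$ so that $w(S,\cdot)$ equals $1$ on $U_-$ and $0$ on $U_+$. Like any compact manifold in Euclidean space, $S$ is a retract of one of its neighbourhoods \cite[Corollary A.9]{hatcher}.

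Unless it is called round, a \emph{ball} is a closed piecewise linear (PL) $3$--ball in $\R^3$. We need three textbook theorems.

\begin{itemize}
\item[(T1)] \emph{The sphere theorem} (\cite{papa,whitehead}; see \cite[Theorem 4.3]{hempel}). Let $M$ be a connected, orientable PL $3$--manifold, compact or not, and let $\Lambda$ be a proper $\pi_1(M)$--invariant subgroup of $\pi_2(M)$. Then some PL embedding $\mathbb S^2\to M$ represents a class outside $\Lambda$.
\item[(T2)] \emph{Alexander's theorem} \cite[Chapter 17]{moise}. Every PL $2$--sphere in $\R^3$ bounds a ball.
\item[(T3)] \emph{The disk theorem} \cite[Theorem 3.34]{rourke}. Given two balls in a connected open set $G\subseteq\R^3$, some PL homeomorphism of $\R^3$ that is the identity outside $G$ takes one onto the other.
\end{itemize}

\section{Rectifiability of a totally disconnected, compact set}\label{sec:cantor}

In this section $T\subseteq\R^3$ is compact and totally disconnected.

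\begin{definition}
A ball is \emph{clean} if its boundary misses $T$. A point $p\in T$ is \emph{exceptional} if it has a neighbourhood within which no clean ball contains $p$.
\end{definition}

Clean balls can be obtained from singular spheres.

\begin{lemma}\label{lem:sphere}
Let $O$ be an open round ball centred at $p\in T$. If some map $\sigma:\mathbb S^2\to O-T$ has $w(\sigma,p)\neq0$, then some clean ball in $O$ contains $p$.
\end{lemma}

\begin{proof}
Let $M$ be the component of $O-T$ containing the image of $\sigma$. The classes with winding number zero about $p$ form a proper $\pi_1(M)$--invariant subgroup of $\pi_2(M)$. By (T1) there is a PL sphere in $M$ with nonzero winding number about $p$. By (T2) it bounds a ball. This ball is clean, contains $p$, and lies in $O$ because $O$ is convex.
\end{proof}

The next result is, in substance, contained in \cite{bing}.

\begin{proposition}[Bing]\label{prop:bing}
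If $T$ has only finitely many exceptional points, then it is rectifiable.
\end{proposition}

\begin{proof}
Let $B$ be a ball and $C$ a clean ball. Take a connected open neighbourhood $G$ of $C$, as small as we like, with $G\cap T\subseteq C$. By (T3) some PL homeomorphism $h$ supported in $G$ takes a small cube in $\Int C-\partial B$ onto $C$. Then $\partial h(B)$ misses $C$ and $h$ fixes $T-C$, so
\[
\partial h(B)\cap T=(\partial B\cap T)-C .
\]
We call the replacement of $B$ by $h(B)$ \emph{pushing $\partial B$ off $C$}.

\smallskip
\emph{Claim 1. No point is exceptional.} Let $O$ be an open neighbourhood of $p\in T$. Choose a cube $B\subseteq O$ centred at $p$ whose boundary contains no exceptional point. Cover $\partial B\cap T$ by finitely many clean balls in $O-\{p\}$, and push $\partial B$ off each of them in turn, with supports in $O-\{p\}$. The result is a clean ball in $O$ that contains $p$.

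\smallskip
\emph{Claim 2. Every open neighbourhood $O$ of $T$ contains finitely many disjoint clean balls that cover $T$.} By Claim 1, finitely many clean balls in $O$ cover $T$. We make them disjoint one at a time. Suppose that $C_1,\dots,C_r$ are already disjoint and that $B$ is the next ball. Push $\partial B$ off each $C_i$, with disjoint supports in $O$. The new $B$ is clean and contains the same points of $T-\bigcup_i C_i$ as before. Each $C_i$ now either misses $B$ or lies inside it, and we discard those that lie inside.

\smallskip
The set $T$ has arbitrarily small neighbourhoods with arbitrarily small components. So Claim 2 gives finite families $\mathcal B_k$, $k\ge1$, of disjoint clean balls of diameter less than $1/k$ that cover $T$, with each ball of $\mathcal B_{k+1}$ in the interior of a ball of $\mathcal B_k$. Using (T3) on one ball at a time, construct PL homeomorphisms $h_k$ of $\R^3$ such that:
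\begin{itemize}
\item $h_k$ takes each ball of $\mathcal B_k$ onto a cube of diameter less than $1/k$ centred on the $x$--axis;
\item $h_{k+1}=h_k$ outside the balls of $\mathcal B_k$.
\end{itemize}
The $h_k$ converge uniformly to a map $h$ that sends $T$ into the axis. For each $k$, this map equals $h_k$ outside the balls of $\mathcal B_k$ and sends each $B\in\mathcal B_k$ into $h_k(B)$. Two distinct points do not share a ball of $\mathcal B_k$ when $k$ is large, so $h$ is injective. It is also proper, so by invariance of domain it is a homeomorphism of $\R^3$.
\end{proof}

\section{A topological theorem}\label{sec:top}

\begin{theorem}\label{teo:top}
Let $S\subseteq\R^3$ be a closed, connected surface, let $u_-\in U_-$, and let $g\geq0$ be an integer. Suppose that for every neighbourhood of $S$ there are closed, connected surfaces $F_+\subseteq U_+$ and $F_-\subseteq U_-$ in that neighbourhood, of genus at most $g$, with $w(F_\pm,u_-)\neq0$. Then each compact, totally disconnected set $T\subseteq S$ has at most $4g+2$ exceptional points.
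\end{theorem}

Stage 0 below is a lemma about maps between abstract surfaces. Stage 1 applies it to projections of $F_\pm$ onto $S$, Stage 2 builds a singular sphere, and Stage 3 computes its winding number.

\subsection{Stage 0: caps}
Let $F$ and $S$ be closed, connected, oriented smooth surfaces. Let $D_1,\dots,D_n\subseteq S$ be disjoint smooth closed disks with boundaries $J_1,\dots,J_n$, and let $\phi:F\to S$ be smooth and transverse to every $J_i$. Call a circle of $\phi^{-1}(J_i)$ \emph{active} if $\phi$ maps it to $J_i$ with nonzero degree. A \emph{cap} over $D_i$ is a planar component of $\phi^{-1}(D_i)$ with exactly one active boundary circle.

\begin{lemma}\label{lem:caps}
If $\deg\phi\neq0$ and $F$ has genus at most $g$, then at most $2g+1$ of the disks $D_i$ have no cap.
\end{lemma}

\begin{proof}
Whether $D_i$ has a cap does not depend on the other disks, so it suffices to find one cap when $n\geq 2g+2$. Put $S_0:=S-\bigcup_i\Int D_i$, a connected surface. Each component $Q$ of $\phi^{-1}(S_0)$ maps to $S_0$ with some degree $d(Q)$, and these degrees add up to $\deg\phi$. Taking boundaries in $\phi_*[Q]=d(Q)[S_0]$ shows:
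\begin{itemize}
\item[$(*)$] for each $i$, the degrees of the circles of $\partial Q$ that lie over $J_i$ add up to $d(Q)$.
\end{itemize}

Choose $Q$ with $d(Q)\neq0$. By $(*)$ at least $n$ of its $b$ boundary circles are active. Let $e$ be the number of components of $F-\Int Q$ that are disks. The other components have nonempty boundary, hence Euler characteristic at most $0$, and so
\[
2-2g\le\chi(F)\le(2-b)+e .
\]
Thus at most $b-e\le 2g<n$ circles of $\partial Q$ fail to bound a disk in $F$. In particular some active circle bounds a disk in $F$.

Among the disks in $F$ bounded by active circles, let $E$ be minimal under inclusion. No circle in its interior is active. Cut $F$ along all the circles, and let $P\subseteq E$ be the piece adjacent to $\partial E$. Then $P$ is planar and $\partial E$ is its only active boundary circle. If $P$ lay over $S_0$, then $(*)$ would give $d(P)\neq0$ for one index and, since $n\ge2$, $d(P)=0$ for another. Hence $P$ lies over some $D_i$ and is a cap.
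\end{proof}

\subsection{Stage 1: a disk with a cap on each side}
We now prove Theorem \ref{teo:top}. Suppose that $p_1,\dots,p_n$ are distinct exceptional points, with $n=4g+3$. Fix $u_+\in U_+$. Choose disjoint open round balls $O_i$ centred at the $p_i$, missing $u_\pm$, and so small that no clean ball in $O_i$ contains $p_i$. Give $S$ any smooth structure; it need not be related to the embedding in $\R^3$.

There is a smooth disk $D_i\subseteq S\cap O_i$ with $p_i\in\Int D_i$ whose boundary $J_i$ misses $T$. Indeed, a small coordinate disk about $p_i$ contains an open and closed subset of $T$ to which $p_i$ belongs. Surround this subset by a compact subsurface of the coordinate disk that misses the rest of $T$, and let $J_i$ be the outer boundary of the component containing $p_i$.

There are also paths $\alpha_i^\pm$ from $u_\pm$ to $p_i$ in $U_\pm\cup\Int D_i$. To get them, travel in $U_\pm$ to a point very near $p_i$, go straight towards $p_i$ until first meeting $S$, and finish within $\Int D_i$.

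Choose $\varepsilon>0$ smaller than the distance from $u_-$ to $S$ and such that, for every $i$:
\begin{itemize}
\item[(a)] the $\varepsilon$--neighbourhood of $D_i$ in $\R^3$ lies in $O_i$;
\item[(b)] the $\varepsilon$--neighbourhood $A_i$ of $J_i$ in $\R^3$ misses $T$, $\alpha_i^+$ and $\alpha_i^-$.
\end{itemize}
Take $F_\pm$ so close to $S$ that a neighbourhood retraction onto $S$ moves their points by less than $\varepsilon/2$, and give them smooth structures. Approximating the retraction, we get smooth maps $\phi_\pm:F_\pm\to S$, transverse to all the $J_i$, with $|\phi_\pm(x)-x|<\varepsilon$ for all $x$. The straight-line homotopy from the inclusion to $\phi_\pm$ avoids $u_-$, so
\[
\deg\phi_\pm=\deg\phi_\pm\cdot w(S,u_-)=w(F_\pm,u_-)\neq0 .
\]
Since $n>2(2g+1)$, Lemma \ref{lem:caps} shows that some $D_i$ has both a cap $P_+\subseteq F_+$ and a cap $P_-\subseteq F_-$. We fix this $i$ and drop it from the notation.

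\subsection{Stage 2: a singular sphere}
Put $X_\pm:=(O\cap U_\pm)\cup A$. By (a) and (b) these sets lie in $O-T$, and $P_\pm\subseteq X_\pm$. Each boundary circle of $P_\pm$ is homotopic within $A$, along straight segments, to its image in $J$. The inactive circles are therefore null-homotopic in $X_\pm$. Since $P_\pm$ is planar, so is the active one. This means that a nonzero power of the loop $J$ is null-homotopic in $X_\pm$.

Passing to a common multiple, we obtain an integer $m\neq0$ and singular disks $\Delta_+$ in $X_+$ and $\Delta_-$ in $X_-$, both bounded by $J$ traversed $m$ times. Glued together they give a map $\sigma:\mathbb S^2\to O-T$, which represents the cycle $\Delta_+-\Delta_-$.

\subsection{Stage 3: its winding number}
Let $D':=S-\Int D$. As chains, $S=D+D'$ and $\partial D=J=-\partial D'$, so
\[
Z_\pm:=\Delta_\pm+mD'
\]
are cycles. The cycle $Z_\pm$ lies in $U_\pm\cup A\cup D'$, so it misses the path $\alpha^\mp$ from $u_\mp$ to $p$. Moreover $Z_\pm-mS=\Delta_\pm-mD$ is a cycle in the convex set $O$, which does not contain $u_\mp$. Hence
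\[
w(Z_\pm,p)=w(Z_\pm,u_\mp)=m\,w(S,u_\mp),
\]
and therefore
\[
w(\sigma,p)=w(Z_+,p)-w(Z_-,p)=m\cdot1-m\cdot0=m\neq0 .
\]
By Lemma \ref{lem:sphere} some clean ball in $O$ contains $p$, contrary to the choice of $O$. This proves Theorem \ref{teo:top}. \qed

\section{The proof of Theorem \ref{teo:main}}\label{sec:proof}

Let $S$ be an attractor for $f$ and let $S'$ be one of its finitely many components. Replacing $f$ by a power, we may assume that $f(S')=S'$. Let $U_\pm$ be the complementary domains of $S'$ and fix $u_-\in U_-$. Choose a compact, connected polyhedral $3$--manifold $N$ that is a neighbourhood of $S'$ and is attracted by $S$. Let $g$ be the largest genus of a component of $\partial N$.

Each $N_k:=f^k(N)$ is a connected neighbourhood of $S'$. For large $k$ it lies as close as we wish to $S$, hence to $S'$, and in particular it misses $u_-$. Then
\[
U_-\cup N_k\qquad\text{and}\qquad U_--\Int N_k
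\]
are compact $3$--manifolds with $u_-$ in their interiors. Their boundaries are $\partial N_k\cap U_+$ and $\partial N_k\cap U_-$, respectively. Each boundary has winding number $1$ about $u_-$, so it has a component with nonzero winding number. These two components are homeomorphic to components of $\partial N$ and have genus at most $g$.

Thus Theorem \ref{teo:top} applies to $S'$, and $T\cap S'$ has finitely many exceptional points. Being exceptional is a local property, and the finitely many sets $T\cap S'$ are open in $T$ and cover it. So $T$ has finitely many exceptional points, and it is rectifiable by Proposition \ref{prop:bing}. \qed

\end{document}
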